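\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{Theo}{Theorem}
\newtheorem{Lemm}{Lemma}[section]
\newtheorem{Corol}{Corollary}[section]
\newtheorem{rema}{Remark}
\numberwithin{equation}{section}
\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Sharp stability for a hyperbolic inverse problem with time dependent coefficient and finitely many experiments}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find, up to logarithmic factors, how accurately a potential $q(t,x)$ of class $\mathcal C^s$ in the wave equation can be recovered from $m$ boundary experiments with noise level $\eps$. In dimension $n\geq2$, and for $s\geq n+4$, the best possible $L^2$ error is $m^{-s}+\eps^{2s/(2s+3)}$. One explicit Dirichlet input already gives a logarithmic stability estimate. No finite number of inputs gives a H\"older estimate, even if they are chosen adaptively and the initial and final states are accessible. For the whole Dirichlet-to-Neumann map, the optimal H\"older exponent is exactly $2s/(2s+3)$.\\
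\textbf{Keywords:} Inverse problems, Wave equation, Time dependent potential, Finitely many measurements, Optimal stability, Exponential instability.
\end{abstract}

\section{Introduction}
\subsection{Statement of the problem}

Let $\Omega\subset\R^n$, $n\geq2$, be a bounded domain with smooth boundary $\Gamma$. We write $Q=(0,T)\times\Omega$, $\Sigma=(0,T)\times\Gamma$ and $\Box=\p_t^2-\Delta$. For a real potential $q(t,x)$, consider
\begin{equation}\label{ibvp}
\left\{\begin{array}{ll}
(\Box+q)u=0&\mbox{in }Q,\\
u(0)=u_0,\quad\p_tu(0)=u_1&\mbox{in }\Omega,\\
u=f&\mbox{on }\Sigma.
\end{array}\right.
\end{equation}
An \emph{input} is a real triple $\psi=(f,u_0,u_1)\in H^1(\Sigma)\times H^1(\Omega)\times L^2(\Omega)$ with $f(0)=u_0|_\Gamma$. Following Ben A\"{\i}cha \cite{BA}, we use the response operator
$$\mathcal I_q\psi=(\p_\nu u,\,u(T),\,\p_tu(T))\in L^2(\Sigma)\times H^1(\Omega)\times L^2(\Omega),$$
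its restriction $\mathscr R_q$ to inputs with $u_0=u_1=0$, and the Dirichlet-to-Neumann map $\Lambda_q$, which is the first component of $\mathscr R_q$.

An \emph{experiment} is the evaluation of one of these operators at one input. When the medium changes in time, each new experiment requires its whole evolution to be reproduced. Often this can be done only a few times, or not at all. We therefore ask how the stability of the recovery of $q$ depends on the number of experiments.

Most of the literature assumes that a whole operator is known. After the work of Rakesh and Symes \cite{RSy} on time independent potentials, uniqueness for time dependent ones was obtained by Stefanov \cite{St}, Ramm and Sj\"ostrand \cite{RSj}, Ramm and Rakesh \cite{RR}, and Isakov \cite{Is}. Ben A\"{\i}cha \cite{BA} proved logarithmic estimates for $\Lambda_q$, $\mathscr R_q$ and $\mathcal I_q$, and Kian \cite{Ki} proved a stability estimate with partial data. These estimates pass through the light ray transform, whose instability was quantified by Busch, Mu\~noz-Thon and Oksanen \cite{BMO}.

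Other methods avoid this transform. Alexakis, Feizmohammadi and Oksanen \cite{AFO} proved uniqueness on Lorentzian manifolds under curvature bounds. Building on Rakesh and Salo \cite{RSa}, Krishnan, Rakesh and Senapati \cite{KRS} obtained Lipschitz stability from the responses to impulsive plane waves with all time delays. Filippas and Oksanen \cite{FO} proved such an estimate on manifolds foliated by null cones. Thus the logarithm can be avoided when a continuum of experiments is available.

For a single experiment, Feizmohammadi and Kian \cite{FK} proved uniqueness with a source and observations outside $\Omega$. They gave no stability estimate, and left the case of a boundary measurement for future work. Lower bounds for stability go back to Mandache \cite{Ma} in the elliptic case. For waves, Busch, Lassas, Oksanen and Salo \cite{BLOS} obtained one for a potential hidden behind an obstacle.

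Here we prove upper and lower bounds, for every number of experiments and every small noise level, which agree up to a power of the logarithm of the noise. To our knowledge, neither a stability estimate nor an instability result was available for a general time dependent potential and finitely many experiments.

We shall use the following standard facts about the direct problem (see \cite{LLT}).

\begin{Lemm}\label{direct}
Let $\|q\|_{L^\infty}\leq M$ and $F\in L^2(Q)$. For every input $\psi$, problem \eqref{ibvp} with right-hand side $F$ has a unique solution $u\in\mathcal C([0,T];H^1(\Omega))\cap\mathcal C^1([0,T];L^2(\Omega))$, and
$$\|\p_\nu u\|_{L^2(\Sigma)}+\sup_t\big(\|u(t)\|_{H^1}+\|\p_tu(t)\|_{L^2}\big)\leq C\big(\|\psi\|+\|F\|_{L^2(Q)}\big).$$
If $\psi=0$, then $u$ is supported in the causal future of $\operatorname{supp}F$. If moreover $q\in\mathcal C^1(\overline Q)$ and $F\in H^1(0,T;L^2(\Omega))$, then $\|u\|_{H^2(Q)}\leq C\|F\|_{H^1(0,T;L^2(\Omega))}$, where $C$ also depends on $\|q\|_{\mathcal C^1}$.
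\end{Lemm}

\subsection{Main results}

Put $\rho=\max_{\overline\Omega}|x|$, and fix $R>\rho$ and $T>4R$. The regions considered in \cite{BA}, with $r=2R$, are
$$Q_*=\{(t,x)\in Q:\ R+|x|<t<T-R-|x|\},\qquad Q_\sharp=\{(t,x)\in Q:\ t>R+|x|\}.$$
All our results hold in each of the three cases
$$(\D_q,Q')=(\Lambda_q,Q_*),\qquad(\D_q,Q')=(\mathscr R_q,Q_\sharp),\qquad(\D_q,Q')=(\mathcal I_q,Q).$$
In the first two cases, inputs are required to have zero initial data. We fix an integer $s\geq n+4$, a number $M>0$ and a real function $q_0$ with $\|q_0\|_{\mathcal C^s(\overline Q)}\leq M$, and we set
$$\A=\{q\in\mathcal C^s(\overline Q;\R):\ \|q\|_{\mathcal C^s}\leq M,\ \ q=q_0\mbox{ in }Q\setminus Q'\}.$$
The positive constants $C,c,\eps_0,N_0$ depend only on $\Omega,R,T,s$ and $M$.

Our first result gives logarithmic stability from one experiment.

\begin{Theo}\label{T1}
There is an explicit input $\psi_*$, with $\|\psi_*\|\leq1$, such that for all $q_1,q_2\in\A$ and $0<\eps\leq1/2$,
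$$\|(\D_{q_1}-\D_{q_2})\psi_*\|\leq\eps\quad\Longrightarrow\quad\|q_1-q_2\|_{L^2(Q)}\leq C|\log\eps|^{-s}.$$
\end{Theo}

\begin{Corol}[Uniqueness]
If $q_1,q_2\in\A$ and $\D_{q_1}\psi_*=\D_{q_2}\psi_*$, then $q_1=q_2$.
\end{Corol}

The second result says that $O(N)$ experiments resolve $q$ at the scale $1/N$, at a polynomial cost.

\begin{Theo}\label{T2}
For every integer $N\geq N_0$ and every $p\in\A$ there is a family $\mathcal P_N(p)$ of at most $CN$ inputs, of norm at most one, such that for all $q_1,q_2\in\A$,
\begin{equation}\label{est2}
\|q_1-q_2\|_{L^2(Q)}\leq C\Big(N^{3/2}\max_{\psi\in\mathcal P_N(q_2)}\|(\D_{q_1}-\D_{q_2})\psi\|+N^{-s}\Big).
\end{equation}
Moreover, for every $m\geq1$ there are inputs $\psi_1,\dots,\psi_m$, of norm at most one and independent of the potentials, such that
\begin{equation}\label{est2b}
\|q_1-q_2\|_{L^2(Q)}\leq C\Big(m^2\max_k\|(\D_{q_1}-\D_{q_2})\psi_k\|+m^{-s'}\Big),\qquad s'=\frac{s(s-5)}{s-5+(n+2)(n+5)}.
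\end{equation}
\end{Theo}

Note that $s-s'$ stays bounded as $s\to\infty$. Optimizing $N$ in \eqref{est2} gives the following estimate, whose optimality comes from Lemma \ref{chirp}.

\begin{Corol}[Optimal H\"older exponent]
For all $q_1,q_2\in\A$,
$$\|q_1-q_2\|_{L^2(Q)}\leq C\|\D_{q_1}-\D_{q_2}\|^{\frac{2s}{2s+3}}.$$
When $q_0=0$, the estimate fails for every larger exponent.
\end{Corol}

We now compare all possible ways of using $m$ experiments. A \emph{strategy} chooses successively inputs $\psi_1,\dots,\psi_m$ of norm at most one. After choosing $\psi_k$ it receives a record $y_k$ with $\|y_k-\D_q\psi_k\|\leq\eps$, and it may use this record to choose the later inputs. At the end it returns a function $\widetilde q=\widetilde q(y_1,\dots,y_m)$. Define
$$E(m,\eps)=\inf_{\rm strategies}\ \sup_{q\in\A,\ y_1,\dots,y_m}\|\widetilde q-q\|_{L^2(Q)}.$$
Our main result is the following.

\begin{Theo}\label{T3}
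Let $q_0=0$. For all $m\geq1$ and $0<\eps\leq\eps_0$,
$$c\Big(\eps^{\frac{2s}{2s+3}}+\big(m|\log\eps|^{3n+3}\big)^{-s}\Big)\leq E(m,\eps)\leq C\Big(\eps^{\frac{2s}{2s+3}}+\big(m+|\log\eps|\big)^{-s}\Big).$$
The upper bound holds for every $q_0$.
\end{Theo}

Apply the lower bound to a strategy which uses fixed inputs and returns any potential of $\A$ compatible with the records. This gives:

\begin{Corol}[Exponential instability]
Let $q_0=0$ and $0<\eps\leq\eps_0$. For any inputs $\psi_1,\dots,\psi_m$ of norm at most one, there are $q_1,q_2\in\A$ with
$$\max_k\|(\D_{q_1}-\D_{q_2})\psi_k\|\leq2\eps,\qquad\|q_1-q_2\|_{L^2(Q)}\geq c\big(m|\log\eps|^{3n+3}\big)^{-s}.$$
In particular, no finite family of experiments gives H\"older stability.
\end{Corol}

The lower bound does not follow from the instability of the light ray transform. The inputs need not be smooth, and the terms of higher order in $q$ are far above the noise level. We shall hide a large number of signs in the potential, in such a way that they affect the high frequency part of no term of the Born series, up to an exponentially small error.

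\begin{rema}
We do not determine the exact power of the logarithm in Theorem \ref{T3}. Also, our strategy attaining $m^{-s}$ is adaptive, with $O(\log m)$ rounds. For inputs fixed in advance we prove only Theorem \ref{T1} and \eqref{est2b}.
\end{rema}

Section \ref{S2} contains the special solutions and two preliminary estimates. Theorems \ref{T1}, \ref{T2} and \ref{T3} are proved in Sections \ref{S3}, \ref{S4} and \ref{S5}, respectively.

\section{Geometric optics solutions and preliminary estimates}\label{S2}

For $\omega\in\mathbb S^{n-1}$ we write
$$\alpha=t-\omega\cdot x,\qquad L=\p_t+\omega\cdot\nabla.$$
If $G$ is a function of one variable, then
\begin{equation}\label{prod}
\Box\big(G(\alpha)v\big)=G(\alpha)\Box v+2G'(\alpha)Lv.
\end{equation}
We extend the potentials to $\R^{1+n}$ by a fixed linear operator which is bounded in $\mathcal C^k$ for $k\leq s$, and whose values are supported in a fixed ball. Equations in the whole space are considered for $t\leq T$. A solution is \emph{retarded} if it vanishes for large negative $t$.

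\begin{Lemm}\label{osc}
Let $q\in\A$, $\lambda\in\R$, and let $F\in\mathcal C^{s-2}$ be supported in a fixed bounded set. The retarded solution of $(\Box+q)r=e^{i\lambda\alpha}F$ has the form $r=e^{i\lambda\alpha}b$, with
$$\|b\|_{W^{1,\infty}}+\sum_{|\gamma|\leq s-3}\sup_{t\leq T}\|\p_{t,x}^\gamma b(t)\|_{L^2(\R^n)}\leq C\langle\lambda\rangle^{-1}\|F\|_{\mathcal C^{s-2}}.$$
\end{Lemm}

\begin{proof}
By Duhamel's formula and Gronwall's inequality, retarded solutions satisfy $\|r\|_{L^\infty L^2}\leq C\|(\Box+q)r\|_{L^1H^{-1}}$. By Peetre's inequality, $\|e^{i\lambda\alpha}v\|_{H^{-1}(\R^n)}\leq C\langle\lambda\rangle^{-1}\|v\|_{H^1(\R^n)}$. The operator $e^{i\lambda\alpha}\p^\gamma e^{-i\lambda\alpha}$ has constant coefficients, so $r_\gamma=e^{i\lambda\alpha}\p^\gamma b$ solves
$$(\Box+q)r_\gamma=e^{i\lambda\alpha}\p^\gamma F-\sum_{\gamma'<\gamma}\binom{\gamma}{\gamma'}(\p^{\gamma-\gamma'}q)\,r_{\gamma'}.$$
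Induction on $|\gamma|$ gives the $L^2$ bounds. The remaining bound follows by Sobolev embedding, since $s-4>n/2$.
\end{proof}

Taking $F=-q$, we obtain solutions of $(\Box+q)u=0$ of the form
\begin{equation}\label{go}
e^{i\lambda\alpha}(1+b_\lambda),\qquad\|b_\lambda\|_{W^{1,\infty}(Q)}+\|b_\lambda\|_{H^{s-3}(Q)}\leq C\langle\lambda\rangle^{-1}.
\end{equation}

We also need short pulses. Fix $g\in\mathcal C_0^\infty(0,2)$ with $g\geq0$ and $\sum_{j\in\mathbb Z}g(\cdot-j)=1$. For $N\geq1$ put
$$g_j=g(N\alpha-j),\qquad U_j(q)=g_j+r_j,$$
where $r_j$ is the retarded solution of $(\Box+q)r_j=-qg_j$. Thus $(\Box+q)U_j(q)=0$. We write $\Psi(u)=(u|_\Sigma,u(0),\p_tu(0))$, so that $\|\Psi(u)\|\leq C\|u\|_{H^2(Q)}$.

\begin{Lemm}\label{pulse}
Let $p,q\in\A$. Then $U_j(q)=0$ for $N\alpha\leq j$, and, uniformly in $j$,
$$\|r_j\|_{L^\infty}\leq\frac CN,\qquad\|\Psi(U_j(q))\|\leq C_0N^{1/2},\qquad\|\Psi(U_j(p))-\Psi(U_j(q))\|\leq CN^{1/2}\|p-q\|_{\mathcal C^1(\overline Q)}.$$
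\end{Lemm}

\begin{proof}
The first assertion is finite speed of propagation. Set
$$a(t,x)=-\frac12\int_0^\infty q(t-y,x-y\omega)\,dy,\qquad G(\alpha)=\int_{-\infty}^\alpha g(Ny-j)\,dy.$$
Then $2La=-q$, and \eqref{prod} gives
$$(\Box+q)\big(r_j-G(\alpha)a\big)=-G(\alpha)(\Box+q)a.$$
For $t\leq T$, the function $a$ is supported in a fixed bounded set. On the right-hand side we may therefore multiply $G$ by a fixed cutoff function. The supremum and the total variation of $G$ are $1/N$, so the Fourier transform of this product is bounded by $CN^{-1}\langle\lambda\rangle^{-1}$. By Lemma \ref{osc} and superposition,
$$|r_j-G(\alpha)a|\leq CN^{-1}\int_\R\langle\lambda\rangle^{-2}\,d\lambda.$$
This proves the bound on $r_j$.

Integrating first in $t$ on $\Sigma$, and first in the direction $\omega$ on $\Omega$, we find $\|\Psi(g_j)\|\leq CN^{1/2}$. Likewise $\|qg_j\|_{H^1}\leq CN^{1/2}$, and the energy estimate in the whole space gives $\|r_j\|_{H^2}\leq CN^{1/2}$. The last bound follows from the same estimate applied to $(\Box+p)(U_j(p)-U_j(q))=(q-p)U_j(q)$.
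\end{proof}

From here to the end of Section \ref{S4}, $q_1,q_2\in\A$, and $h=q_2-q_1$ is extended by zero outside $Q$. If $u^{(1)}$ and $u^{(2)}$ solve \eqref{ibvp} with these potentials and the same input $\psi$, then $w=u^{(1)}-u^{(2)}\in H^2(Q)$ satisfies
\begin{equation}\label{diff}
(\Box+q_1)w=hu^{(2)},\qquad\Psi(w)=0.
\end{equation}
In particular, Lemma \ref{direct} gives
\begin{equation}\label{lip}
\|\D_{q_1}-\D_{q_2}\|\leq C\|h\|_{L^\infty}.
\end{equation}
The next lemma allows us to treat the three cases together.

\begin{Lemm}\label{obs}
In each case,
$$[w]:=\|\p_\nu w\|_{L^2(\Sigma)}+\|w(T)\|_{H^1}+\|\p_tw(T)\|_{L^2}\leq C\|(\D_{q_1}-\D_{q_2})\psi\|.$$
\end{Lemm}

\begin{proof}
Only the case $\D_q=\Lambda_q$ needs a proof. We use the classical Carleman estimate for the Dirichlet problem \cite{Im,BBE}. Let $\Omega'$ be a smooth bounded domain, $x'\notin\overline{\Omega'}$, $0<\beta<1$, and
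$$\Phi=\exp\big(\lambda(|x-x'|^2-\beta(t-t_0)^2)\big),$$
where $\lambda$ is fixed and large enough. For all large $\sigma$, and all $z\in H^2((0,T)\times\Omega')$ which vanish on $(0,T)\times\p\Omega'$ and near $t=0,T$,
\begin{equation}\label{carl}
\sigma\iint e^{2\sigma\Phi}\big(|\nabla_{t,x}z|^2+z^2\big)\leq C\iint e^{2\sigma\Phi}|\Box z|^2+C\sigma\int_0^T\!\!\int_{\p\Omega'}e^{2\sigma\Phi}|\p_\nu z|^2.
\end{equation}
Since the origin may lie in $\Omega$, we use two nearby centres, as in \cite{Sh}.

Put $d=(R-\rho)/2$, $t_0=T-R+d$ and
$$Z=\{(t,x)\in\R\times\overline\Omega:\ |t-t_0|<|x|+d\}.$$
On $Z$ we have $T-R-|x|<t<T$, so $Z$ does not meet the causal past of $\operatorname{supp}h$. Hence $w$ agrees on $Z$ with the solution of $(\Box+q_1)\widetilde w=0$, $\widetilde w|_\Sigma=0$, which has the same final data. At every time, the energy of $\widetilde w$ is comparable to $e_T=\|w(T)\|_{H^1}^2+\|\p_tw(T)\|^2_{L^2}$.

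Choose $\beta$ close to $1$, distinct points $x_1,x_2\notin\Gamma$ close to $0$, and $\eta>0$, such that in $\overline Q$
$$\phi_i:=|x-x_i|^2-\beta(t-t_0)^2\leq-2\eta\quad\mbox{whenever}\quad|t-t_0|\geq|x|+d/2.$$
Let $\theta$ be a cutoff function supported in $Z$ and equal to one for $|t-t_0|\leq|x|+d/2$. Take $\delta<|x_1-x_2|/6$ so that the balls $\overline B(x_i,3\delta)$ miss $\Gamma$. Let $\kappa_i(x)$ be smooth, equal to $0$ on $B(x_i,2\delta)$ and to $1$ outside $B(x_i,3\delta)$.

We apply \eqref{carl} to $\kappa_i\theta w$ on $\Omega\setminus\overline B(x_i,\delta)$, with $\Phi_i=e^{\lambda\phi_i}$. Put $\Phi_*=\max(\Phi_1,\Phi_2)$. Near any point where $\Phi_i=\Phi_*$ we have $\kappa_i=1$. So the sum of the two left-hand sides controls
$$\sigma\int_Qe^{2\sigma\Phi_*}\big(|\nabla_{t,x}(\theta w)|^2+|\theta w|^2\big).$$
For large $\sigma$, this absorbs the terms containing $q_1$ or a derivative of $\kappa_i$. We have $\max\phi_i\leq-2\eta$ where $\nabla_{t,x}\theta\neq0$, whereas $\phi_i\geq-\eta$ and $\theta=1$ for $|t-t_0|\leq\sqrt\eta$. It follows that
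$$e_T\leq Ce^{-c\sigma}e_T+C_\sigma\|\p_\nu w\|^2_{L^2(\Sigma)},$$
and it remains to fix $\sigma$ large.
\end{proof}

Let $\Pi_K$ be the Fourier projection onto the ball of radius $K$ in $\R^{1+n}$.

\begin{Lemm}\label{tail}
If $H\in H^s(Q)$ is extended by zero and $K\geq1$, then
$$\|H\|_{L^2}\leq2\|\Pi_KH\|_{L^2}+CK^{-s}\|H\|_{H^s(Q)}.$$
\end{Lemm}

\begin{proof}
Extension by zero is bounded from $H^{1/4}(Q)$ to $H^{1/4}(\R^{1+n})$. By interpolation and Young's inequality,
\[\|(1-\Pi_K)H\|_{L^2}\leq CK^{-1/4}\|H\|_{L^2}^{1-\frac1{4s}}\|H\|_{H^s(Q)}^{\frac1{4s}}\leq\tfrac12\|H\|_{L^2}+CK^{-s}\|H\|_{H^s(Q)}.\qedhere\]
\end{proof}

\section{Proof of Theorem \ref{T1}}\label{S3}

The idea of superposing infinitely many waves of increasing frequency is taken from \cite{FK}. We choose directions $\omega_k\in\mathbb S^{n-1}$ such that, for every power $J$ of $2$, each point of the sphere lies within $CJ^{-1/n}$ of some $\omega_k$ with $J\leq k<2J$. In the first two cases, let $\chi$ be smooth, equal to $0$ on $(-\infty,\rho]$ and to $1$ on $[R,\infty)$. In the third case let $\chi=1$. Define
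$$U=\sum_{k\geq1}k^{-6}\chi(\alpha_k)\cos(k^4\alpha_k),\qquad\alpha_k=t-\omega_k\cdot x.$$
The series converges in $\mathcal C^1(\overline Q)$, and $\Box U=0$. In the first two cases $U$ has zero initial data. In all cases $\chi(\alpha_k)=1$ on $\operatorname{supp}h$. We take $\psi_*=\Psi(U)/(1+\|\Psi(U)\|)$, and assume that $\|(\D_{q_1}-\D_{q_2})\psi_*\|\leq\eps$.

\subsection{The Fourier transform in spacelike directions}

We use the convention $\widehat h(\tau,\xi)=\int_Qh\,e^{-i(\tau t-\xi\cdot x)}\,dx\,dt$.

\begin{Lemm}\label{slice}
For $j\geq2$ and $|\xi|\leq j$ we have $|\widehat h(\omega_j\cdot\xi,\xi)|\leq C(j^{10}\eps+j^{-2})$.
\end{Lemm}

\begin{proof}
The solution with potential $q_2$ and input $\Psi(U)$ is $u^{(2)}=U+r$, where $\|r\|_{H^2(Q)}\leq C$ by Lemma \ref{direct}. Write $j^4\omega_j+\xi=\mu\omega$, with $\mu>0$ and $|\omega|=1$. Then $|\mu-j^4|\leq j$. Let $v=e^{-i\mu\alpha}(1+b)$ be the solution \eqref{go} for $q_1$, this $\omega$, and $\lambda=-\mu$. By \eqref{diff}, Green's formula and Lemma \ref{obs},
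\begin{equation}\label{green}
\Big|\int_Qhu^{(2)}v\Big|=\Big|\int_\Omega(v\,\p_tw-w\,\p_tv)(T)-\int_\Sigma v\,\p_\nu w\Big|\leq Cj^4\eps.
\end{equation}
For a function $F$ on $Q$, one integration by parts in $x$, and then one in $t$, give
\begin{equation}\label{ibp}
|\widehat F(\tau,\zeta)|\leq\frac C{|\zeta|}\|F\|_{H^1(Q)},\qquad|\widehat F(\tau,\zeta)|\leq\frac C{|\tau|\,|\zeta|}\|F\|_{H^2(Q)}.
\end{equation}
Here the boundary terms are bounded by the trace theorem. We apply the first inequality to $hu^{(2)}b$, whose $H^1$ norm is $O(1/\mu)$, and the second to $hr$. We obtain
$$\int_Qhu^{(2)}v=\frac12\sum_{k\geq1}\sum_\pm k^{-6}\,\widehat h(\mu\pm k^4,\ \mu\omega\pm k^4\omega_k)+O(j^{-8}).$$
If $k\neq j$, then $|j^4-k^4|\geq j^3$, and both arguments of $\widehat h$ have modulus at least $|j^4-k^4|/2$. By \eqref{ibp}, these terms contribute at most
$$C\sum_{k\leq j/2}k^{-6}j^{-8}+C\sum_{k>j/2}k^{-6}j^{-6}\leq Cj^{-8}.$$
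The term with $k=j$ and the plus sign is also $O(j^{-8})$. The remaining term is $\frac12j^{-6}\widehat h(\mu-j^4,\xi)$. Since $\mu-j^4=\omega_j\cdot\xi+O(j^{-2})$ and $|\nabla\widehat h|\leq C$, the lemma follows from \eqref{green}.
\end{proof}

\subsection{Stability estimate}

We conclude by analytic continuation, as in \cite{BA}. We may assume that $\eps$ is small. Let $J$ be a power of $2$ comparable to $\eps^{-1/11}$, and let $K=c_0|\log\eps|$, where $c_0\leq1$ will be fixed below. If $|\tau|\leq|\xi|\leq K$, then $\tau=\omega\cdot\xi$ for some unit vector $\omega$, because $n\geq2$. Approximating $\omega$ by some $\omega_j$ with $J\leq j<2J$, we get
$$|\widehat h(\tau,\xi)|\leq C(J^{10}\eps+KJ^{-1/n})\leq\eps^{1/(12n)}.$$
The entire function $F(z)=\widehat h(Kz)$ thus satisfies $|F|\leq\eps^{1/(12n)}$ on the real ball of radius $1/4$ centred at $z_0=(0,e_1/2)$. It also satisfies $|F(z)|\leq Ce^{CK|\operatorname{Im}z|}$.

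For each real unit vector $e$, apply the two constants theorem to $\zeta\mapsto F(z_0+\zeta e)$ in the disc $|\zeta|<3$ slit along $[-1/4,1/4]$. This gives $|F|\leq Ce^{CK}\eps^{\gamma}$ on the real unit ball, with $\gamma=\gamma(n)>0$. If $c_0$ is small enough, it follows that $\|\Pi_Kh\|_{L^2}\leq C\eps^{\gamma/2}$. Lemma \ref{tail} now gives Theorem \ref{T1}. \qed

\section{Proof of Theorem \ref{T2}}\label{S4}

We use the $n+1$ directions $-e_1,e_1,\dots,e_n$. The corresponding vector fields $L_0,\dots,L_n$ form a basis of $\R^{1+n}$. For each direction, we keep the $O(N)$ indices $j$ such that $\operatorname{supp}g_j$ meets $\overline{Q'}$. The family $\mathcal P_N(p)$ consists of the resulting inputs
$$\Psi(U_j(p))/(C_0N^{1/2}).$$
In the first two cases $\alpha\geq R$ on $\overline{Q'}$. Hence $j\geq NR-2\geq N\rho$ for large $N$, and these inputs have zero initial data.

Let $\eps$ be the maximum in \eqref{est2}, and put $D=N^{3/2}\eps$. In this section, a norm of a function without a subscript is its $L^2$ norm.

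\subsection{An energy estimate for the pulses}

Delayed plane waves and a weight depending on time were used in \cite{KRS}. There the potential is read from the jump of the solution across each wave front. With finitely many pulses we proceed differently. We cut each scattered wave just behind its front, and add the pieces.

\begin{Lemm}\label{key}
Fix one of the directions, and let $\sigma\geq M+1$ and $N\geq\max(\sigma,N_0)$. There are $z\in H^2(Q)$ and $F\in L^2(Q)$ such that $(\Box+q_1)z=h+F$, $\Psi(z)=0$, and
\begin{gather}
\|e^{\sigma t}F\|\leq C\sigma^{-1/2}\|e^{\sigma t}h\|+C_\sigma D,\label{ka}\\
\|z\|+\|Lz\|\leq C_\sigma N^{-1}(\|h\|+D),\label{kb}\\
\|\p_\nu z\|_{L^2(\Sigma)}+\|\p_tz(T)\|_{L^2(\Omega)}+N\|z(T)\|_{L^2(\Omega)}\leq CN^{-1/2}D.\label{kc}
\end{gather}
The constant $C$ does not depend on $\sigma$.
\end{Lemm}

\begin{proof}
Let $w_j$ solve \eqref{diff} with $u^{(2)}=U_j(q_2)=g_j+r_j$. It vanishes for $N\alpha\leq j$. By Lemma \ref{obs}, $[w_j]\leq CN^{1/2}\eps$, and so
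\begin{equation}\label{sumw}
N\sum_j[w_j]^2\leq CD^2.
\end{equation}
Let $\theta$ be smooth and nondecreasing, equal to $0$ on $(-\infty,2]$ and to $1$ on $[3,\infty)$. Put $\theta_j=\theta(N\alpha-j)$, $\theta_j'=N\theta'(N\alpha-j)$ and $z_j=(1-\theta_j)w_j$. Since $\theta_jg_j=0$, formula \eqref{prod} gives
$$(\Box+q_1)z_j=hg_j+F_j,\qquad F_j=(1-\theta_j)hr_j-2\theta_j'Lw_j.$$
We take $z=\sum z_j$ and $F=\sum F_j$. The equation for $z$ holds because $\sum g_j=1$ on $\operatorname{supp}h$. Both $z_j$ and $F_j$ are supported in the slab $j\leq N\alpha\leq j+3$, and each point lies in at most four slabs. It therefore suffices to estimate sums of squared norms.

\emph{Proof of \eqref{ka}.} Write $w=w_j$ and $\mathfrak e=\frac12(w_t^2+|\nabla w|^2+w^2)$. Multiply the identity $\p_t\mathfrak e-\nabla\cdot(w_t\nabla w)=(\Box w+w)w_t$ by $e^{2\sigma t}\theta_j$ and integrate. We get
$$\int_Qe^{2\sigma t}\big(2\sigma\theta_j\mathfrak e+\theta_j'(\mathfrak e+w_t\,\omega\cdot\nabla w)\big)=e^{2\sigma T}\!\int_\Omega(\theta_j\mathfrak e)(T)-\int_Qe^{2\sigma t}\theta_j\big(hr_j+(1-q_1)w\big)w_t.$$
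Now $\mathfrak e+w_t\,\omega\cdot\nabla w\geq\frac12(Lw)^2$, and
$$\big|(hr_j+(1-q_1)w)w_t\big|\leq2\sigma\mathfrak e+\frac{(hr_j)^2}{2\sigma}.$$
Using $0\leq\theta_j'\leq CN$ and $|r_j|\leq C/N$, we deduce that
$$\|e^{\sigma t}\theta_j'Lw_j\|^2\leq C_\sigma N[w_j]^2+\frac C{\sigma N}\|e^{\sigma t}h\|^2.$$
There are $O(N)$ indices. By \eqref{sumw} and the bounded overlap of the slabs,
\begin{equation}\label{sumF}
\sum_j\|e^{\sigma t}F_j\|^2\leq C_\sigma D^2+C(\sigma^{-1}+N^{-2})\|e^{\sigma t}h\|^2.
\end{equation}
This gives \eqref{ka}.

\emph{Proof of \eqref{kb}.} Let $\underline L=\p_t-\omega\cdot\nabla$, and let $\nabla_\perp$ be the part of $\nabla$ orthogonal to $\omega$. Then
$$\Box z_j\,Lz_j=\tfrac12\underline L\big((Lz_j)^2\big)+\tfrac12L\big(|\nabla_\perp z_j|^2\big)-\nabla_\perp\cdot(Lz_j\nabla_\perp z_j).$$
We multiply by $N\alpha-j$, which lies in $[0,3]$ on the slab, and integrate over $Q$. We have $\underline L\alpha=2$, while $L$ and $\nabla_\perp$ annihilate functions of $\alpha$. The boundary terms involve only $Lz_j=(1-\theta_j)Lw_j$ and $\nabla_\perp z_j=(1-\theta_j)\nabla_\perp w_j$, so they are bounded by $C[w_j]^2$. Thus
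$$N\|Lz_j\|^2\leq C[w_j]^2+3\|hg_j+F_j-q_1z_j\|\,\|Lz_j\|.$$
Since $z_j$ vanishes on $\Sigma$ and at $t=0$, integration along $L$ gives $\|z_j\|\leq T\|Lz_j\|$. For large $N$ we obtain
$$N^2\|Lz_j\|^2\leq CN[w_j]^2+C\|hg_j+F_j\|^2.$$
Summing, and using \eqref{sumw} and \eqref{sumF}, we get \eqref{kb}.

\emph{Proof of \eqref{kc}.} The extension of $w_j(T)$ by zero belongs to $H^1(\R^n)$ and vanishes on one face of the slab. Its $L^2$ norm on the slab is therefore at most $3N^{-1}[w_j]$. Since $\p_tz_j=(1-\theta_j)\p_tw_j-\theta_j'w_j$, the left-hand side of \eqref{kc}, written for $z_j$, is at most $C[w_j]$. We conclude by \eqref{sumw}.
\end{proof}

\subsection{Stability estimate}

Let $1\leq K\leq N$, $H=e^{\sigma t}h$ and $A=\|\Pi_KH\|$. We write the test function $e^{\sigma t}\Pi_KH$ as a sum of derivatives along the fields $L_k$, in order to use \eqref{kb}. If $l_k$ is the symbol of $L_k+\sigma$, then $\sum_k|l_k(\tau,\xi)|^2\geq c(1+\tau^2+|\xi|^2)$. Define
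$$\widehat v_k=\frac{\overline{l_k}}{\sum_i|l_i|^2}\,\widehat{\Pi_KH},\qquad\varphi_k=e^{\sigma t}v_k.$$
Then
$$\sum_kL_k\varphi_k=e^{\sigma t}\Pi_KH,\qquad\|e^{-\sigma t}L_k\varphi_k\|\leq A,\qquad\|\varphi_k\|_{H^{i+1}(Q)}\leq C_\sigma K^iA\quad(i=0,1,2).$$
Recall the trace inequality $\|v\|^2_{L^2(\p Q)}\leq C\|v\|_{L^2(Q)}\|v\|_{H^1(Q)}$. It shows that the first and second derivatives of $\varphi_k$ have $L^2(\p Q)$ norms at most $C_\sigma K^{1/2}A$ and $C_\sigma K^{3/2}A$, respectively.

Let $z$ and $F$ be given by Lemma \ref{key} for $L=L_k$, and write $\varphi=\varphi_k$. Green's formula, followed by an integration by parts along $L$, gives
$$\int_Q\Box z\,L\varphi=-\int_QLz\,\Box\varphi-\int_\Sigma\p_\nu z\,L\varphi+\int_\Omega\big(\p_tz\,L\varphi-z\,\p_tL\varphi+z\,\Box\varphi\big)(T).$$
By \eqref{kb} and \eqref{kc}, the modulus of this integral is at most $C_\sigma(D+KN^{-1}\|h\|)A$. Now $A^2=\sum_k\int_QhL_k\varphi_k$, and $h=\Box z+q_1z-F$ for each $k$. Using \eqref{ka} and $\|h\|\leq\|H\|$, we find
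$$A\leq\big(C\sigma^{-1/2}+C_\sigma KN^{-1}\big)\|H\|+C_\sigma D.$$
By Lemma \ref{tail}, $\|H\|\leq2A+C_\sigma K^{-s}$. We first fix $\sigma$ large. We then take $K=cN$ with $c$ small, and increase $N_0$ accordingly. This gives $\|h\|\leq C(D+N^{-s})$, which is \eqref{est2}.

\subsection{Inputs independent of the potentials}

For $v\in\mathcal C^s(\overline Q)$, $N\geq1$ and $i=0,1$, Sobolev's inequality at the scale $1/N$ reads
\begin{equation}\label{interp}
\|v\|_{\mathcal C^i}\leq CN^{i+\frac{n+1}2}\big(\|v\|+N^{-s}\|v\|_{\mathcal C^s}\big).
\end{equation}

\begin{Lemm}\label{pert}
There are $c_1,C_1>0$ with the following property. Let $N\geq N_0$ and $\eps\geq0$. Suppose that each element of $\mathcal P_N(q_2)$ lies within $c_1N^{-(n+4)/2}$ of an input $\psi$ such that $\|(\D_{q_1}-\D_{q_2})\psi\|\leq\eps$. Then $\|h\|\leq C_1(N^{3/2}\eps+N^{-s})$.
\end{Lemm}

\begin{proof}
By \eqref{est2}, \eqref{lip} and \eqref{interp}, we have $\|h\|\leq C(N^{3/2}\eps+N^{-s})+Cc_1(\|h\|+N^{-s})$. Take $c_1$ small.
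\end{proof}

We now prove \eqref{est2b}. In terms of the solutions \eqref{go},
$$U_j(q_2)=\int_\R\gamma_j(\lambda)e^{i\lambda\alpha}(1+b_\lambda)\,d\lambda,\qquad|\gamma_j(\lambda)|=\frac{|\widehat g(\lambda/N)|}{2\pi N}.$$
The functions $e^{i(\lambda-\lfloor\lambda\rfloor)\alpha}(1+b_\lambda)$ are bounded in $H^{s-3}(Q)$. For $B\geq1$, they lie within $CB^{5-s}$, in $H^2(Q)$, of the space $\mathcal T_B$ of trigonometric polynomials of degree at most $B$ on a fixed large box. Since $\widehat g$ decreases rapidly, $U_j(q_2)$ lies within $CN^2B^{5-s}$, in $H^2(Q)$, of the sum of the spaces $e^{ik\alpha}\mathcal T_B$ over the integers $|k|\leq NB+1$.

Choose $B=N^{(n+5)/(s-5)}$. Add these spaces over the $n+1$ directions, take real parts and apply $\Psi$. In the first two cases, also project orthogonally onto the inputs with zero initial data. We obtain a space $V$ of inputs, independent of $q_2$, such that
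$$\dim V\leq CNB^{n+2}=CN^{s/s'},\qquad\operatorname{dist}(\psi,V)\leq CN^{-n-3}\quad\mbox{for }\psi\in\mathcal P_N(q_2).$$
Estimate \eqref{est2b} is trivial for bounded $m$. For large $m$, take $N$ comparable to $m^{s'/s}$ so that $\dim V\leq m$. Let the $\psi_k$ be an orthonormal basis of $V$, completed by zeros. Lemma \ref{pert} applies to the orthogonal projections of $\mathcal P_N(q_2)$ onto $V$, with $\eps=m^{1/2}\max_k\|(\D_{q_1}-\D_{q_2})\psi_k\|$. This proves \eqref{est2b}. \qed

\section{Proof of Theorem \ref{T3}}\label{S5}

\subsection{The upper bound}

Inputs depending on the unknown coefficient also appear in \cite{AS}, for the Calder\'on problem. We approximate them by doubling the frequency at each step, in the spirit of \cite{Ch}.

Let $q\in\A$ be the true potential. Suppose that we know $p\in\A$ with $\|p-q\|_{L^2}\leq3C_1(N/2)^{-s}$, and that $\eps\leq N^{-s-3/2}$. We send the inputs of $\mathcal P_N(p)$, and choose any $p'\in\A$ compatible with their records. Such a $p'$ exists, since $q$ is one, and $\|(\D_{p'}-\D_q)\psi\|\leq2\eps$ for $\psi\in\mathcal P_N(p)$. By Lemma \ref{pulse} and \eqref{interp}, corresponding elements of $\mathcal P_N(p)$ and $\mathcal P_N(q)$ differ by at most
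$$C\|p-q\|_{\mathcal C^1}\leq CN^{\frac{n+3}2-s}\leq CN^{-\frac{n+5}2}.$$
If $N$ exceeds a fixed integer $N_1$, Lemma \ref{pert} applies and gives $\|p'-q\|_{L^2}\leq3C_1N^{-s}$.

The strategy begins with $\psi_*$. By Theorem \ref{T1}, any compatible $p\in\A$ satisfies $\|p-q\|_{L^2}\leq C|\log\eps|^{-s}$. If $m\leq|\log\eps|$, we return $p$.

Otherwise, note that this error is below $3C_1N_1^{-s}$ when $\eps_0$ is small. We perform the step above with $N=2N_1,4N_1,\dots$, as long as
$$N\leq\min\big(cm,\ \eps^{-2/(2s+3)}\big).$$
If $c$ is small, at most $m$ experiments are used in total. The last value of $N$ is comparable to this minimum, and the upper bound follows.

\subsection{Reduction to a scattering operator}

From now on $q_0=0$, and $h$ denotes a potential. Fix a closed box $\mathcal K=[t_-,t_+]\times\mathcal K'\subset Q_*$ with nonempty interior, such that $\operatorname{dist}(\mathcal K',\Gamma)>2(t_+-t_-)$. We view $\Omega$ as a subset of the torus $\mathbb T^n=\R^n/(4R\mathbb Z)^n$.

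Let $\mathcal H$ be the space of free waves on $\R\times\mathbb T^n$, normed by their Cauchy data at $t=0$ in $H^1\times L^2$. On $Y=L^2((t_-,t_+)\times\mathbb T^n)$ define
$$\mathcal GF(t)=\int_{t_-}^t\frac{\sin((t-t')|\nabla|)}{|\nabla|}F(t')\,dt',\qquad\mathcal EF(t)=\int_{t_-}^{t_+}\frac{\sin((t-t')|\nabla|)}{|\nabla|}F(t')\,dt'.$$
The maps $\mathcal G:Y\to Y$ and $\mathcal E:Y\to\mathcal H$ are bounded, as is the restriction $\mathcal H\to Y$.

Let $h$ be supported in $\mathcal K$. The solution of $(\Box+h)u=0$ which equals $v\in\mathcal H$ for $t<t_-$ equals a free wave $S_hv$ for $t>t_+$. If $\|h\|_{L^\infty}$ is small, then
\begin{equation}\label{born}
S_h=I+\sum_{k\geq1}(-1)^k\mathcal Eh(\mathcal Gh)^{k-1},\qquad\|\mathcal Eh(\mathcal Gh)^{k-1}\|\leq(C\|h\|_{L^\infty})^k.
\end{equation}

\begin{Lemm}\label{red}
There are bounded linear operators $\mathcal J$ and $\mathcal O$, independent of $h$, such that $\D_h-\D_0=\mathcal O(S_h-I)\mathcal J$.
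\end{Lemm}

\begin{proof}
Let $\chi\in\mathcal C_0^\infty(\Omega)$ equal one near the set $\{\operatorname{dist}(x,\mathcal K')\leq t_+-t_-\}$. Let $u^h$ and $u^0$ solve \eqref{ibvp} with input $\psi$ and potentials $h$ and $0$. Define $\mathcal J\psi\in\mathcal H$ by the Cauchy data $\chi\cdot(u^0,\p_tu^0)(t_-)$ at time $t_-$. By finite speed of propagation, $\mathcal J\psi=u^0$ on $\mathcal K$.

The difference $w=u^h-u^0$ vanishes for $t<t_-$ and solves $(\Box+h)w=-h\mathcal J\psi$. Up to time $t_+$ it is supported where $\chi=1$. Its Cauchy data at $t_+$ are therefore those of $(S_h-I)\mathcal J\psi$. We let $\mathcal Ov$ be the observation of the free wave in $(t_+,T)\times\Omega$ with zero Dirichlet data and Cauchy data $\chi\cdot(v,\p_tv)(t_+)$. Its Neumann trace is extended by zero to $t<t_+$.
\end{proof}

To estimate operators on $\mathcal H$, we complexify and decompose into spatial frequencies $\xi$. Each frequency $\xi\neq0$ corresponds to the two modes $\langle\xi\rangle^{-1}e^{i(\tau t+\xi\cdot x)}$, $\tau=\pm|\xi|$. The frequency $0$ corresponds to the modes $1$ and $t$. Together these modes form a Riesz basis.

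\subsection{The lower bound due to the noise}

\begin{Lemm}\label{chirp}
For every large $N$ there is $h\in\A$ with $\|h\|_{L^2}\geq cN^{-s}$ and $\|\D_h-\D_0\|\leq CN^{-s-3/2}$.
\end{Lemm}

\begin{proof}
Fix a nonzero smooth function $a(t)\beta(x)$ supported in $\mathcal K$. Put $\gamma(t)=a(t)\cos(Nt^2)$ and $h=\eta N^{-s}\gamma(t)\beta(x)$. For a small fixed $\eta>0$, we have $h\in\A$ and $\|h\|_{L^2}\geq cN^{-s}$.

Van der Corput's lemma gives $|\widehat\gamma(\tau)|\leq CN^{-1/2}$. For $|\tau|\leq t_-N$ the phases are not stationary, and $|\widehat\gamma(\tau)|\leq CN^{-2}$. Hence
$$|\widehat\gamma(\tau)|\leq CN^{-3/2}\langle\tau\rangle.$$
The same bound holds for $t\gamma$ and $t^2\gamma$, which arise from the frequency $0$.

The operator $\mathcal E\gamma e^{i\zeta\cdot x}$ sends the frequency $\xi'$ to $\xi=\xi'+\zeta$. For nonzero $\xi$ and $\xi'$, its matrix entries are bounded by
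$$C\,\frac{|\widehat\gamma(\pm|\xi|\pm|\xi'|)|}{\langle\xi'\rangle}\leq CN^{-3/2}\langle\zeta\rangle.$$
The last bound also holds if $\xi$ or $\xi'$ is zero. Summing the Fourier series of $\beta$, we get $\|\mathcal Eh\|_{\mathcal H\to\mathcal H}\leq CN^{-s-3/2}$. The terms with $k\geq2$ in \eqref{born} add up to $O(N^{-2s})$. We conclude by Lemma \ref{red}.
\end{proof}

Take $N$ to be a large multiple of $\eps^{-2/(2s+3)}$. Then the exact responses of the zero potential are admissible records for $h$, whatever the inputs. Consequently,
\begin{equation}\label{low1}
E(m,\eps)\geq c\,\eps^{\frac{2s}{2s+3}}.
\end{equation}

\subsection{The lower bound due to the number of experiments}

By \eqref{low1}, we may assume that $m\leq1/\eps$. With a large constant $A$ to be fixed at the end, set
$$\ell=\lceil(n+3)|\log\eps|\rceil,\qquad N=Am\ell^{3n+3},\qquad\delta=\frac{2\ell^2}N.$$
Fix a real nonzero $\phi\in\mathcal C_0^\infty(0,1)$ with $|\widehat\phi(\tau)|\leq Ce^{-2\sqrt{|\tau|}}$. Any Gevrey function of order less than $2$ has this decay. Let $\mathcal B$ be the set of points $b\in3\delta\mathbb Z^{1+n}$ such that $b+[0,\delta]^{1+n}\subset\mathcal K$. Its cardinality $P$ is comparable to $\delta^{-n-1}$. For $b\in\mathcal B$ and $\sigma\in\{-1,1\}^{\mathcal B}$, define
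$$h_b=\eta N^{-s}\cos(Nt)\,\phi\Big(\frac{t-b_0}\delta\Big)\prod_{i=1}^n\phi\Big(\frac{x_i-b_i}\delta\Big),\qquad q_\sigma=\sum_b\sigma_bh_b.$$
Here $\eta>0$ is a small constant. The supports of the $h_b$ are disjoint and $N\delta$ is large, so
\begin{equation}\label{size}
q_\sigma\in\A,\qquad\|h_b\|_{L^2}^2\geq cN^{-2s}\delta^{n+1}.
\end{equation}
Write $h_b=\eta N^{-s}\cos(Nt)a(t)\beta(x)$. The Fourier transform of $a$ and the Fourier coefficients of $\beta$ satisfy, uniformly in $b$ and $\delta\leq1$,
\begin{equation}\label{gev}
\sup_\tau|\widehat a(\tau)|e^{\sqrt{\delta|\tau|}}+\int_\R|\widehat a(\tau)|e^{\sqrt{\delta|\tau|}}\,d\tau+\sum_\zeta|\widehat\beta(\zeta)|e^{\sqrt{\delta|\zeta|}}\leq C.
\end{equation}
Note that the weight in \eqref{gev} is submultiplicative.

Let $\pi_K$ be the projection of $\mathcal H$ onto the frequencies $|\xi|\leq K$. We first show that the sign of one bump is invisible at high frequency.

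\begin{Lemm}\label{odd}
For every $b\in\mathcal B$, $\ \|(1-\pi_{2\ell N})(S_{h_b}-S_{-h_b})\|\leq Ce^{-\ell}$.
\end{Lemm}

\begin{proof}
Only the odd $k$ in \eqref{born} contribute. If $\eta$ is small, the terms with $k>\ell$ add up to at most $e^{-\ell}$.

Let $k\leq\ell$ be odd. In $\mathcal Eh_b(\mathcal Gh_b)^{k-1}$, expand each cosine into exponentials and each $\beta$ into its Fourier series. We obtain the operators
$$X=\mathcal Ef_1\mathcal Gf_2\cdots\mathcal Gf_k,\qquad f_i=a(t)e^{\pm iNt}e^{i\zeta_i\cdot x},$$
with coefficients $(\eta N^{-s}/2)^k\prod_i\widehat\beta(\zeta_i)$. Each has norm at most $C^k$, and shifts the spatial frequency by $\zeta=\sum_i\zeta_i$. By \eqref{gev}, the terms with $|\zeta|>N/2$ contribute at most
$$(C\eta)^ke^{-\sqrt{\delta N/2}}=(C\eta)^ke^{-\ell}.$$

Now let $|\zeta|\leq N/2$, $|\xi|>2\ell N$ and $\xi'=\xi-\zeta$. Consider the entry of $X$ from the mode $(\tau',\xi')$ to the mode $(\tau,\xi)$. Write the $k$ times of interaction as $t-y_i$, with $0=y_1<y_2<\dots<y_k<\delta$. The kernels of $\mathcal G$ depend only on the $y_i$, and have modulus at most $\delta\leq1$. The entry is therefore bounded by
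\begin{equation}\label{entry}
C\sup_y\Big|\int_\R e^{i(\kappa N+\tau'-\tau)t}\prod_{i=1}^ka(t-y_i)\,dt\Big|,
\end{equation}
where $\kappa$ is the sum of the $k$ signs. Since $k$ is odd, $1\leq|\kappa|\leq\ell$.

If $\tau$ and $\tau'$ have the same sign, then $|\tau-\tau'|\leq|\zeta|\leq N/2$. Otherwise $|\tau-\tau'|\geq2\ell N$. In both cases
$$|\kappa N+\tau'-\tau|\geq N/2.$$
The Fourier transform of the product in \eqref{entry} is a convolution, so \eqref{gev} bounds \eqref{entry} by $C^ke^{-\ell}$. Since $X$ is a frequency shift composed with $2\times2$ blocks, we get $\|(1-\pi_{2\ell N})X\|\leq C^ke^{-\ell}$. These terms thus also contribute at most $(C\eta)^ke^{-\ell}$. It remains to sum over $k$.
\end{proof}

Next we show that the bumps cannot reveal each other's signs.

\begin{Lemm}\label{all}
For all $\sigma,\sigma'\in\{-1,1\}^{\mathcal B}$, $\ \|(1-\pi_{8\ell N})(S_{q_\sigma}-S_{q_{\sigma'}})\|\leq CPe^{-\ell}$.
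\end{Lemm}

\begin{proof}
We use the causal factorization familiar from quantum field theory \cite{EG}: if $\operatorname{supp}h'$ does not meet the causal future of $\operatorname{supp}h$, then $S_{h+h'}=S_hS_{h'}$. To check it, let $u'$ be the solution with potential $h'$ and incoming wave $v$. Let $u''$ be the solution with potential $h$ and incoming wave $S_{h'}v$. Then $u'=S_{h'}v$ on $\operatorname{supp}h$, and $u''=S_{h'}v$ on $\operatorname{supp}h'$. Hence $u'+u''-S_{h'}v$ solves the equation with potential $h+h'$. Its incoming wave is $v$ and its outgoing wave is $S_hS_{h'}v$.

Order $\mathcal B$ so that $b_0$ is nondecreasing. Two bumps with the same $b_0$ last for a time $\delta$ and are at distance at least $2\delta$, so they are causally unrelated. Thus $S_{q_\sigma}$ is the ordered product of the $S_{\sigma_bh_b}$. Changing one sign at a time, we write $S_{q_\sigma}-S_{q_{\sigma'}}$ as a sum of at most $P$ terms
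\begin{equation}\label{tele}
\pm S_h\,(S_{h_b}-S_{-h_b})\,S_{h'},
\end{equation}
where $h$ and $h'$ are signed sums of distinct bumps.

The operator $W=e^{\sqrt{\delta|\nabla|}}$ commutes with $\mathcal G$ and $\mathcal E$. At most $C\delta^{-n}$ bumps are present at a given time, so \eqref{gev} gives
$$\|WhW^{-1}\|_{Y\to Y}\leq C\eta N^{-s}\delta^{-n}\leq C\eta.$$
For small $\eta$, the series \eqref{born} shows that $S_h$, $S_{h'}$ and $WS_hW^{-1}$ have norm at most $2$. In particular,
$$\|(1-\pi_{8\ell N})S_h\pi_{2\ell N}\|\leq2e^{\sqrt{2\ell N\delta}-\sqrt{8\ell N\delta}}\leq2e^{-\ell}.$$
Insert $\pi_{2\ell N}+(1-\pi_{2\ell N})$ to the right of $S_h$ in \eqref{tele}, and apply Lemma \ref{odd} to the second part.
\end{proof}

We finish with a counting argument of the type introduced in \cite{Ma}. Let $q_+=\sum_bh_b$, and let $V=\mathcal O\pi_{8\ell N}\mathcal H$, where $\mathcal H$ is again the real space. Then $\dim V\leq C(\ell N)^n$. Since $m\leq1/\eps$,
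$$Pe^{-\ell}\leq CN^{n+1}\eps^{n+3}\leq C(A\ell^{3n+3})^{n+1}\eps^2.$$
Once $A$ is fixed, we can make this an arbitrarily small multiple of $\eps$ by decreasing $\eps_0$. By Lemmas \ref{red} and \ref{all}, for every $\sigma$ and every $\|\psi\|\leq1$, the vector $(\D_{q_\sigma}-\D_{q_+})\psi$ then lies within $\eps/2$ of the ball of radius $C$ in $V$. Let $\mathcal N$ be an $\eps/2$-net of this ball, with
$$\log|\mathcal N|\leq C(\ell N)^n|\log\eps|\leq C\ell^{n+1}N^n.$$

Consider any strategy. If the potential is $q_\sigma$ and the input is $\psi$, we supply an admissible record of the form $\D_{q_+}\psi+y$, with $y\in\mathcal N$. The $m$ successive elements of $\mathcal N$ determine all the inputs, all the records, and the returned function. So the strategy returns at most $|\mathcal N|^m$ different functions, and
$$m\log|\mathcal N|\leq Cm\ell^{n+1}N^n=\frac CA\Big(\frac N{\ell^2}\Big)^{n+1}\leq\frac{C'}AP,$$
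where $C'$ does not depend on $A$.

By the Varshamov--Gilbert bound, there are at least $2^{P/8}$ sign vectors, any two of which differ in at least $P/8$ places. Fix $A>8C'/\log2$. Then the strategy returns the same function for two of these vectors, $\sigma$ and $\sigma'$. By \eqref{size},
$$\|q_\sigma-q_{\sigma'}\|^2_{L^2}\geq cPN^{-2s}\delta^{n+1}\geq cN^{-2s}.$$
Hence $E(m,\eps)\geq cN^{-s}\geq c\,(m|\log\eps|^{3n+3})^{-s}$. Together with \eqref{low1}, this proves Theorem \ref{T3}. \qed

\begin{thebibliography}{99}
\bibitem{AS} G. S. Alberti, M. Santacesaria, Calder\'on's inverse problem with a finite number of measurements, Forum Math. Sigma 7 (2019).
\bibitem{AFO} S. Alexakis, A. Feizmohammadi, L. Oksanen, Lorentzian Calder\'on problem under curvature bounds, Invent. Math. 229 (2022).
\bibitem{BBE} L. Baudouin, M. de Buhan, S. Ervedoza, Global Carleman estimates for waves and applications, Comm. Partial Differential Equations 38 (2013).
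\bibitem{BA} I. Ben A\"{\i}cha, Stability estimate for hyperbolic inverse problem with time dependent coefficient, Inverse Problems 31 (2015), 125010; arXiv:1506.01935.
\bibitem{BLOS} L. Busch, M. Lassas, L. Oksanen, M. Salo, On exponential instability of an inverse problem for the wave equation, arXiv:2506.23559.
\bibitem{BMO} L. Busch, S. Mu\~noz-Thon, L. Oksanen, (In)stability results for the light ray transform, arXiv:2609.14387.
\bibitem{Ch} Y. Chen, Inverse scattering via Heisenberg's uncertainty principle, Inverse Problems 13 (1997).
\bibitem{EG} H. Epstein, V. Glaser, The role of locality in perturbation theory, Ann. Inst. H. Poincar\'e A 19 (1973).
\bibitem{FK} A. Feizmohammadi, Y. Kian, Global recovery of a time-dependent coefficient for the wave equation from a single measurement, arXiv:2002.11598.
\bibitem{FO} S. Filippas, L. Oksanen, Stability for a formally determined Lorentzian inverse problem, arXiv:2610.10413.
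\bibitem{Im} O. Yu. Imanuvilov, On Carleman estimates for hyperbolic equations, Asymptot. Anal. 32 (2002).
\bibitem{Is} V. Isakov, Completeness of products of solutions and some inverse problems for PDE, J. Differential Equations 92 (1991).
\bibitem{Ki} Y. Kian, Stability in the determination of a time-dependent coefficient for wave equations from partial data, J. Math. Anal. Appl. 436 (2016).
\bibitem{KRS} V. P. Krishnan, Rakesh, S. Senapati, Stability for a formally determined inverse problem for a hyperbolic PDE with space and time dependent coefficients, SIAM J. Math. Anal. 53 (2021).
\bibitem{LLT} I. Lasiecka, J.-L. Lions, R. Triggiani, Nonhomogeneous boundary value problems for second order hyperbolic operators, J. Math. Pures Appl. 65 (1986).
\bibitem{Ma} N. Mandache, Exponential instability in an inverse problem for the Schr\"odinger equation, Inverse Problems 17 (2001).
\bibitem{RSa} Rakesh, M. Salo, The fixed angle scattering problem and wave equation inverse problems with two measurements, Inverse Problems 36 (2020).
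\bibitem{RSy} Rakesh, W. W. Symes, Uniqueness for an inverse problem for the wave equation, Comm. Partial Differential Equations 13 (1988).
\bibitem{RR} A. G. Ramm, Rakesh, Property C and an inverse problem for a hyperbolic equation, J. Math. Anal. Appl. 156 (1991).
\bibitem{RSj} A. G. Ramm, J. Sj\"ostrand, An inverse problem of the wave equation, Math. Z. 206 (1991).
\bibitem{Sh} A. Shao, On Carleman and observability estimates for wave equations on time-dependent domains, Proc. Lond. Math. Soc. 119 (2019).
\bibitem{St} P. Stefanov, Uniqueness of the multi-dimensional inverse scattering problem for time dependent potentials, Math. Z. 201 (1989).
\end{thebibliography}

\end{document}
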